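\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\MW}{\operatorname{MW}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
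\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\mathrm{ind}}

\begin{document}
\title[Infinitely many higher Chow cycles on cyclic coverings]
{Infinitely many higher Chow cycles on cyclic coverings of $\P^1\times\P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the cyclic coverings of $\P^1\times\P^1$ of degree $N$ for which Nemoto and Sato showed that a very general member carries $36\cdot\varphi(N)$ independent indecomposable higher Chow cycles of type $(2,1)$.
We prove that the indecomposable part has infinite rank for every member of the family and every $N\neq3$, and that it vanishes for $N=3$.
The main cycles are attached to the torsion values of a section of an elliptic fibration, and we separate them by combining the real regulator with the equidistribution of Galois orbits.
\end{abstract}

\maketitle

\section{Introduction}
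Let $X$ be a smooth complex projective surface and $\ch^2(X,1)$ be Bloch's higher Chow group \cite{Bloch}.
Dividing it by the products of divisors and constants, we obtain the \textit{indecomposable part} $\ch^2(X,1)_\ind$.
This group can have infinite rank. Examples are very general abelian surfaces \cite{Collino} and self-products of elliptic curves defined over $\Q$ (\cite{Mildenhall}, \cite{Saito}).
Most constructions, however, give finitely many cycles, and detect them by moving the surface in a family, so that nothing is obtained for a given member.

Let $N\ge2$ and $0<A<N$ be coprime integers, and put $T=(\P^1\setminus\{0,1,\infty\})^2$.
For $t=(\lambda_1,\lambda_2)\in T$, let $S_t$ be a smooth projective model of
\begin{equation}\label{surface}
z^N=f(x)^Ag(y)^{N-A},\qquad f(x)=x(1-x)(1-\lambda_1x),\quad g(y)=y(1-y)(1-\lambda_2y).
\end{equation}
Nemoto and Sato \cite[Theorem 1.1]{NS} proved that
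\begin{equation}\label{known}
\rk\ch^2(S_t,1)_\ind\ge36\cdot\varphi(N)
\end{equation}
if $N\neq2$, $(N+1)/3\le A\le(2N-1)/3$, and $t$ is very general. Here $\varphi$ is Euler's function.
For $N=2$ and very general $t$, Sato \cite{Sato} had obtained the lower bound $18$.
The sequel \cite{NS2} allows more branch points, and does not improve \eqref{known} for the surfaces \eqref{surface}.
Our result is the following.

\begin{thm}[Theorem \ref{mainthm}]\label{mainintro}
If $N\neq3$, then for every $A$ coprime to $N$ and every $t\in T$, we have
$$\rk\ch^2(S_t,1)_\ind=\infty.$$
If $N=3$, then $\ch^2(S_t,1)_\ind=0$ for every $t\in T$.
\end{thm}

Thus the rank is infinite exactly when $p_g(S_t)>0$. In particular, the theorem covers all members defined over $\overline{\Q}$.

The starting point is that $S_t$ is birational to the surface $g(y)=v^Nf(x)$, on which $v$ defines an elliptic fibration of Mordell--Weil rank at least $2$.
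This surface has Kodaira dimension one unless $N\in\{2,3,4,6\}$.
A section $P$ of infinite order takes a torsion value at infinitely many points $b$ of the base.
Each such $b$ gives a cycle $\xi_{P,b}$ supported on $P$, the zero section, the fiber over $b$, and one fixed singular fiber.

First, we show that the real regulator of $\xi_{P,b}$ is the value at $b$ of a smooth function $G$ which does not depend on $b$.
The Laplacian of $G$ is expressed by two solutions of the differential equation
\begin{equation}\label{introeq}
\frac{\partial w}{\partial\bar u}=\frac{\tau'}{\tau-\bar\tau}\,\overline{w},
\end{equation}
where $u$ is a coordinate on the base and $\tau(u)$ is the period of the fiber.
If the Picard number $\rho$ is smaller than $h^{1,1}$, we deduce from \eqref{introeq} that $G$ can be chosen non-constant.

Next, we let field automorphisms act.
If the $\xi_{P,b}$ spanned a finite dimensional space, all of them would be fixed by $\Aut(\C/k)$ for a single finitely generated field $k$, and $G$ would be constant on the Galois orbit of each $b$.
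The equidistribution theorem of DeMarco and Mavraki \cite{DM} rules this out.
The argument is not special to $S_t$, and leads to the following.

\begin{thm}[Theorem \ref{general}]\label{generalintro}
Let $X\to\P^1$ be a complex elliptic surface with a section of infinite order.
If $\rho(X)<h^{1,1}(X)$, then $\ch^2(X,1)_\ind$ has infinite rank.
\end{thm}

Finally, we comment on the relation with earlier work.
The fibration is an instance of Berger's construction \cite{Berger} (see \cite{Kuwata} for the $K3$ cases).
The use of torsion points to complete a cycle goes back to Bloch's elements of $K_2$ of elliptic curves \cite{Bloch2}; see also \cite{GL}.
Asakura \cite{Asakura} constructed indecomposable cycles on elliptic surfaces from their finitely many multiplicative fibers.
Proving infinite rank by a Galois action is in the spirit of \cite{Nori} and \cite{Collino}.
For $N\in\{2,4,6\}$ there are countably many $t$ to which our main argument does not apply, and there we follow the method of reduction modulo primes of Mildenhall \cite{Mildenhall}, Spiess \cite{Spiess} and Saito \cite{Saito}.
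In contrast to \cite{NS}, we bound the rank of the group of cycles itself, and we do not claim that its image under the transcendental regulator map has infinite rank.

\subsection{Outline of the paper}
Section \ref{prelim} collects facts on higher Chow cycles and elliptic surfaces.
In Section \ref{family}, we study the elliptic fibration and the Picard number of $S_t$.
In Section \ref{construction}, we define the cycles $\xi_{P,b}$, and in Section \ref{regulator}, we compute their real regulators.
In Section \ref{galois}, we study the Galois conjugates of these cycles.
In Section \ref{main}, we prove Theorems \ref{mainintro} and \ref{generalintro}.

\subsection{Notations}
For an abelian group $M$, we put $M_\Q=M\otimes\Q$.
We write $I(X)=\ch^2(X,1)_\ind\otimes\Q$.
We put $i=\sqrt{-1}$ and $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $dd^c\log|h|=\delta_{\dv h}$.

\section{Preliminaries}\label{prelim}
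\subsection{Higher Chow cycles of type (2,1)}
Let $X$ be a smooth projective surface over $\C$.
Elements of $\ch^2(X,1)$ are formal sums
\begin{equation}\label{formalsum}
\xi=\sum_j(C_j,h_j),\qquad h_j\in\C(C_j)^\times,\qquad\sum_j\dv h_j=0,
\end{equation}
modulo tame symbols, where the $C_j$ are irreducible curves on $X$ (see, e.g., \cite{MS}).
The sums in which all $h_j$ are constant form the subgroup of \textit{decomposable} cycles, and $\ch^2(X,1)_\ind$ is the quotient by this subgroup.

\begin{lem}\label{birational}
The group $\ch^2(X,1)_\ind$ is a birational invariant, and is zero if $X$ is rational.
A dominant rational map $X\dashrightarrow X'$ of surfaces induces an injection $I(X')\to I(X)$.
\end{lem}
\begin{proof}
By the blow-up formula, blowing up a point adds to $\ch^2(X,1)$ the direct summand $\{(E,c)\mid c\in\C^\times\}$, where $E$ is the exceptional curve.
The group $\ch^2(\P^2,1)=\C^\times$ is decomposable.
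This gives the first sentence.
For the second, we may assume that the map is a morphism $q$.
Both $q^*$ and $q_*$ preserve decomposable cycles, and $q_*q^*=\deg q$.
\end{proof}

\subsection{The real regulator map}
For $\xi$ as in \eqref{formalsum} and a smooth closed real $(1,1)$-form $\alpha$ on $X$, put
\begin{equation}\label{pairing}
\langle\xi,\alpha\rangle=\sum_j\int_{C_j}\log|h_j|\cdot\alpha.
\end{equation}
This is the real regulator, and it depends only on the class of $\xi$ in $\ch^2(X,1)$ (see \cite{CL}).
We call $\alpha$ a \textit{transcendental form} if its class $[\alpha]$ is non-zero and orthogonal to $\NS(X)$.
Such a form exists if and only if $\rho(X)<h^{1,1}(X)$, and this condition is birationally invariant.
If $\alpha$ is transcendental, then $\langle\,\cdot\,,\alpha\rangle$ kills decomposable cycles and defines a linear map $I(X)\to\R$.
Moreover $[\alpha]\notin\NS(X)\otimes\R$, because the intersection form on $\NS(X)\otimes\R$ is non-degenerate.

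\subsection{Elliptic surfaces}\label{elliptic}
In this paper, an \textit{elliptic surface} is a relatively minimal elliptic fibration $X\to\P^1$ with a zero section $O$ and at least one singular fiber.
Let $\MW(X)$ be its group of sections, and $\mathrm{Triv}(X)\subset\NS(X)$ be the subgroup generated by $O$ and the components of the fibers.
By the theorem of Shioda and Tate \cite{Shioda}, $P\mapsto[P]-[O]$ gives an isomorphism
\begin{equation}\label{ST}
\MW(X)\simeq\NS(X)/\mathrm{Triv}(X),
\end{equation}
and $\rk\mathrm{Triv}(X)=2+\sum_b(m_b-1)$, where $m_b$ is the number of components of the fiber $X_b$.

Let $U\subset\P^1$ be the set of points with smooth fiber.
Over a disc $\Delta\subset U$ with a holomorphic coordinate $u$, we write
$$X_\Delta=(\Delta\times\C)/(\Z+\Z\tau(u)),\qquad\eta=\im\tau>0,\qquad\kappa=\frac{\tau'}{\tau-\bar\tau}.$$
The \textit{Betti coordinates} $\beta_1,\beta_2\in\R$ of $(u,z)\in\Delta\times\C$ are defined by $z=\beta_1+\beta_2\tau$.
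The $(1,0)$-form
$$\e=dz-\beta_2\,d\tau=d\beta_1+\tau\,d\beta_2$$
descends to $X_\Delta$, and $du,\e$ is a frame of $(1,0)$-forms.
Since $d\beta_2=(\e-\bar\e)/(\tau-\bar\tau)$, we have
\begin{equation}\label{structure}
d\e=\kappa\,du\wedge(\e-\bar\e),\qquad
\omega:=d\beta_1\wedge d\beta_2=\frac{i}{2\eta}\,\e\wedge\bar\e,\qquad
\frac{\partial\eta}{\partial\bar u}=\bar\kappa\eta.
\end{equation}
A section $P$ is given on $\Delta$ by $z=p(u)$ with $p$ holomorphic, and
\begin{equation}\label{wP}
P^*\e=w_P\,du,\qquad\text{where}\quad w_P=p'-\frac{p-\bar p}{\tau-\bar\tau}\,\tau'.
\end{equation}
By \eqref{structure}, the Betti coordinates of $P$ define a local diffeomorphism $\Delta\to\R^2$ exactly at the points where $w_P\neq0$.

\section{The family of surfaces}\label{family}
Fix $t\in T$.
If $v^N=g(y)/f(x)$, then $z=v^{N-A}f(x)$ satisfies \eqref{surface}.
Since $\gcd(N,A)=1$, this substitution shows that $S_t$ is birational to
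\begin{equation}\label{cubic}
g(y)=v^Nf(x),
\end{equation}
which is one of the charts used in \cite[Section 3]{NS}.
We regard \eqref{cubic} as a plane cubic over $\C(v)$.
It has nine rational points given by $f(x)=g(y)=0$, which we call the \textit{basic sections}.
We take $(0,0)$ as the origin.

\begin{prop}\label{fibration}
The cubic \eqref{cubic} is the generic fiber of an elliptic surface $X_t$ with the following properties.
\begin{enumerate}
\item Two of the basic sections are linearly independent in $\MW(X_t)$.
\item $X_t$ is rational if $N=3$, is a $K3$ surface if $N\in\{2,4,6\}$, and has Kodaira dimension one otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the pencil of plane cubics $g(y)=sf(x)$.
Each of the members at $s=0,\infty$ consists of three concurrent lines, and these two members meet transversally at nine points.
Blowing up these points, we obtain a rational elliptic surface $R$ with Picard number $10$ and Euler number $12$, whose fibers are the members of the pencil.

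The fibers at $0$ and $\infty$ are of type IV and have Euler number $4$.
Hence the Euler numbers of the other singular fibers add up to $4$.
We claim that $\sum_{s\in\C^\times}(m_s-1)\le2$.
If there is only one such fiber, this holds because a plane cubic has at most three components.
If there are at least two, it holds because a singular fiber has Euler number at least $m_s$.
By \eqref{ST}, we get $\rk\MW(R)\ge10-2-2-2-2=2$.
Since $\NS(R)_\Q$ is spanned by a fiber and the nine exceptional curves, the latter span $\MW(R)_\Q$.

Let $X_t$ be the relatively minimal model of the base change of $R$ by $s=v^N$.
Then (i) follows from $\MW(R)\subset\MW(X_t)$.
According as $N\equiv0,1,2\pmod3$, the fibers of $X_t$ at $v=0,\infty$ are smooth, of type IV, or of type IV$^*$, and the Euler number of $X_t$ is $4N$, $4N+8$, or $4N+16$.
This number is $12$ for $N=3$, is $24$ for $N=2,4,6$, and is at least $36$ otherwise, which gives (ii).
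\end{proof}

Let $E_1$ and $E_2$ be the elliptic curves $v_1^2=f(x)$ and $v_2^2=g(y)$.

\begin{prop}\label{picard}
We have $\rho(X_t)<h^{1,1}(X_t)$ in each of the following cases.
\begin{enumerate}
\item $N\notin\{2,3,4,6\}$.
\item $N$ is even and $\rk\Hom(E_1,E_2)\le1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $D_1$ and $D_2$ be the smooth projective curves $v_1^N=f(x)$ and $v_2^N=g(y)$.
By $v=v_2/v_1$, the surface $X_t$ is birational to the quotient of $D_1\times D_2$ by the diagonal action of $\mu_N$.
Suppose that $\rho(X_t)=h^{1,1}(X_t)$.
Then $H^{1,1}$ of a resolution of this quotient is defined over $\Q$.
Hence $M^{1,1}$ is defined over $\Q$ for every sub-Hodge structure
$$M\subset\bigl(H^1(D_1,\Q)\otimes H^1(D_2,\Q)\bigr)^{\mu_N}.$$
In case (ii), take $M=H^1(E_1,\Q)\otimes H^1(E_2,\Q)$.
Then $\dim M^{1,1}=2$, while the rational classes in $M^{1,1}$ form the space $\Hom(E_1,E_2)_\Q$. This is a contradiction.

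Consider case (i).
For $0<j<N$, let $H_j(D_1)\subset H^1(D_1,\C)$ be the eigenspace on which $\mu_N$ acts as on $v_1^{-j}$.
A basis of its $(1,0)$-part is given by the forms $x^l\,dx/v_1^j$ with $0\le l<3j/N-1$, and $\overline{H_j}=H_{N-j}$.
Thus the Hodge numbers $(h^{1,0},h^{0,1})$ of $H_j(D_1)$ are $(0,2)$, $(1,1)$, $(2,0)$ when $j/N$ lies in $(0,\frac13)$, $(\frac13,\frac23)$, $(\frac23,1)$, respectively.
The same holds for $D_2$.

The integer $N$ has a divisor $d$ which is $8$, $12$, or an odd number $\ge5$.
Put $c=3$, $5$, or $(d-1)/2$, respectively.
Then $\gcd(c,d)=1$ and $1/d<1/3<c/d<2/3$.
Let $M$ be the sub-Hodge structure with
$$M\otimes\C=\bigoplus_jH_j(D_1)\otimes H_{N-j}(D_2),$$
where $j/N$ runs over the fractions in $(0,1)$ with exact denominator $d$.
The action of $\mu_N$ on $D_1$ makes $M$ a vector space over $\Q(\mu_d)$, and $M^{1,1}$ is the complexification of a $\Q(\mu_d)$-subspace.
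Hence $M^{1,1}$ meets all the summands in subspaces of the same dimension.
But this dimension is $4$ for $j/N=1/d$ and $2$ for $j/N=c/d$, a contradiction.
\end{proof}

\section{Construction of higher Chow cycles}\label{construction}
In Sections \ref{construction}--\ref{galois}, $X\to\P^1$ is an arbitrary elliptic surface.
We choose a coordinate $u$ on $\P^1$ such that the fiber $X_\infty$ is singular, so that $U\subset\C$.
For a section $P$ of infinite order, put
$$\Sigma_P=\{b\in U\mid P(b)\text{ is a torsion point of }X_b\}.$$
The \textit{order} of $b\in\Sigma_P$ means the order of $P(b)$.
Since $nP\neq O$ for $n\ge1$, there are only finitely many $b$ of each order.

If $b\in\Sigma_P$ has order $n$, there is $h_b\in\C(X_b)^\times$, unique up to a constant, with $\dv h_b=n[P(b)]-n[O(b)]$.
The fiber $X_\infty$ is connected and its components are rational curves.
Hence we can fix a formal sum $\theta_P=\sum_j(C_j,h_j)$, where the $C_j$ are components of $X_\infty$, such that $\sum_j\dv h_j=[P(\infty)]-[O(\infty)]$.

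\begin{dfn}\label{cycledef}
For $b\in\Sigma_P$ of order $n$, we define
$$\xi_{P,b}=(P,u-b)-(O,u-b)-\frac1n(X_b,h_b)+\theta_P\quad\in I(X).$$
\end{dfn}

The first two terms have divisor $[P(b)]-[P(\infty)]-[O(b)]+[O(\infty)]$, which is cancelled by the last two terms.
Another choice of $h_b$ changes the sum by a decomposable cycle, so $\xi_{P,b}$ is well defined.

\section{Computation of the regulator}\label{regulator}
\subsection{An interpolating function}
Let $\mathcal{A}$ be the real vector space of smooth closed real $(1,1)$-forms on $X$ whose integral over a fiber is zero.
It contains all transcendental forms.
For $\alpha\in\mathcal{A}$, there is a unique smooth real function $\phi_\alpha$ on $X_U$ which vanishes along $O$ and such that
$$\alpha'=\alpha-dd^c\phi_\alpha$$
restricts to zero on $X_b$ for all $b\in U$.
Indeed, on each fiber this is a Poisson equation whose right-hand side has mean zero, and its solution by Fourier series in $(\beta_1,\beta_2)$ depends smoothly on $b$.

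\begin{prop}\label{interpolation}
Let $\alpha$ be a transcendental form and $P$ be a section of infinite order.
There is a smooth function $G_{P,\alpha}\colon U\to\R$ such that
$$\langle\xi_{P,b},\alpha\rangle=G_{P,\alpha}(b)\quad(b\in\Sigma_P),\qquad dd^cG_{P,\alpha}=P^*\alpha'-O^*\alpha'.$$
\end{prop}
\begin{proof}
Since $\int_P\alpha=\int_O\alpha=0$, there is a smooth real function $\psi$ on $\P^1$ with $dd^c\psi=P^*\alpha-O^*\alpha$.
For $b\in\Sigma_P$ of order $n$, we have
\begin{align*}
&\int_{\P^1}\log|u-b|\,(P^*\alpha-O^*\alpha)=\psi(b)-\psi(\infty),\\
&\frac1n\int_{X_b}\log|h_b|\,\alpha=\frac1n\int_{X_b}\log|h_b|\,dd^c\phi_\alpha=\phi_\alpha(P(b))-\phi_\alpha(O(b)).
\end{align*}
The contribution of $\theta_P$ to \eqref{pairing} does not depend on $b$.
Hence we can take $G_{P,\alpha}=\psi-\phi_\alpha\circ P+\phi_\alpha\circ O+\text{const}$.
\end{proof}

\subsection{A differential equation}
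We use the notations of Section \ref{elliptic}.
In this subsection, $u$ may be any holomorphic coordinate on $\Delta$.

\begin{lem}\label{equation}
For $\alpha\in\mathcal{A}$, there are functions $w_\alpha\colon\Delta\to\C$ and $c_\alpha\colon\Delta\to\R$, depending $\R$-linearly on $\alpha$, such that
\begin{equation}\label{normalform}
\alpha'=\frac{i}{\eta}\bigl(w_\alpha\,du\wedge\bar\e+\overline{w}_\alpha\,\e\wedge d\bar u\bigr)+ic_\alpha\,du\wedge d\bar u
\end{equation}
on $X_\Delta$.
The functions $w_\alpha$ and $w_P$ $(P\in\MW(X))$ are real analytic solutions of
\begin{equation}\label{vekua}
\frac{\partial w}{\partial\bar u}=\kappa\,\overline{w}.
\end{equation}
\end{lem}
\begin{proof}
Since $\alpha'$ is a real $(1,1)$-form vanishing on the fibers, we have
$$-i\alpha'=a\,du\wedge\bar\e+\bar a\,\e\wedge d\bar u+c\,du\wedge d\bar u$$
for smooth functions $a$ and $c$ on $X_\Delta$, with $c$ real.
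We expand $d\alpha'=0$ by using \eqref{structure}.
The coefficient of $du\wedge\e\wedge\bar\e$ gives $\partial a/\partial z=0$.
Thus $a$ is antiholomorphic, hence constant, on each fiber.
The coefficient of $du\wedge d\bar u\wedge\bar\e$ then gives
$$\frac{\partial c}{\partial\bar z}=\frac{\partial a}{\partial\bar u}+\bar\kappa a-\kappa\bar a.$$
On each fiber, the left-hand side has mean zero and the right-hand side is constant.
So both sides vanish.
It follows that $c$ is constant on each fiber, and that $w_\alpha=\eta a$ satisfies \eqref{vekua} by the last formula of \eqref{structure}.

Pulling back the first formula of \eqref{structure} by $P$, we get $d(w_P\,du)=\kappa\overline{w}_P\,d\bar u\wedge du$, which is \eqref{vekua} for $w_P$.
Finally, \eqref{vekua} is a linear elliptic system with real analytic coefficients, so its solutions are real analytic.
\end{proof}

Since $O^*\e=0$, Proposition \ref{interpolation}, \eqref{wP} and \eqref{normalform} give
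\begin{equation}\label{laplacian}
dd^cG_{P,\alpha}=\frac{2i}{\eta}\re(w_\alpha\overline{w}_P)\,du\wedge d\bar u.
\end{equation}

\begin{lem}\label{nonzero}
Let $\Delta\subset U$ be any disc.
\begin{enumerate}
\item If $\alpha\in\mathcal{A}$ and $w_\alpha=0$ on $\Delta$, then $[\alpha]\in\mathrm{Triv}(X)\otimes\R$.
In particular, $w_\alpha$ is not identically zero if $\alpha$ is transcendental.
\item If $P_1,\dots,P_r\in\MW(X)$ are linearly independent over $\Z$, then the functions $w_{P_1},\dots,w_{P_r}$ on $\Delta$ are linearly independent over $\R$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The vanishing of $w_\alpha$ near a point of $U$ means that $\alpha'$ is pulled back from the base near that point.
By real analyticity, the set of such points is open and closed in $U$, hence equal to $U$.
Since $H^2(U,\R)=0$, the forms $\alpha'$ and $\alpha$ are exact on $X_U$.
The kernel of $H^2(X,\R)\to H^2(X_U,\R)$ is spanned by the components of the singular fibers, so (i) follows.

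(ii) Let $P\neq O$ be a section.
Choose a smooth metric on $\mathscr{O}_X(P-O)$, let $s$ be the canonical rational section, and let $\alpha_P\in\mathcal{A}$ be the Chern form, so that $dd^c\log\|s\|=\delta_P-\delta_O-\alpha_P$.
By (i) and \eqref{ST}, it suffices to show that $w_{\alpha_P}=-w_P/2$.

Let $\vartheta$ be the odd Jacobi theta function.
The function
\begin{equation}\label{theta}
\gamma=\log|\vartheta(z,\tau)|-\pi(\im z)^2/\eta
\end{equation}
descends to $X_\Delta$ and satisfies $dd^c\gamma=\delta_O-\omega$.
Let $m$ be the translation by $-P$.
Then $\chi=m^*\gamma-\gamma-\log\|s\|$ is smooth on $X_\Delta$, and
$$\alpha_P-dd^c\chi=m^*\omega-\omega=\frac{i}{2\eta}\bigl((\e-w_P\,du)\wedge(\bar\e-\overline{w}_P\,d\bar u)-\e\wedge\bar\e\bigr).$$
This form vanishes on the fibers.
Hence $\chi-\phi_{\alpha_P}$ is constant on each fiber, and $\alpha_P'$ differs from this form by a multiple of $du\wedge d\bar u$.
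Comparing with \eqref{normalform}, we get $w_{\alpha_P}=-w_P/2$.
\end{proof}

\begin{cor}\label{infinite}
If $P$ has infinite order, then $w_P\neq0$ on a dense open subset of each disc, and $\Sigma_P$ is infinite.
\end{cor}
\begin{proof}
The first assertion follows from Lemma \ref{nonzero} (ii).
Hence the Betti coordinates of $P$ are a diffeomorphism on some open set, and they are rational at infinitely many of its points.
\end{proof}

Only (i) of the next theorem is needed for Theorem \ref{mainintro}.

\begin{thm}\label{nonconstant}
Let $\alpha$ be a transcendental form on $X$.
\begin{enumerate}
\item If $P,Q\in\MW(X)$ are linearly independent, then $G_{P,\alpha}$ or $G_{Q,\alpha}$ is non-constant.
\item If the $j$-invariant of $X\to\P^1$ is non-constant, then $G_{P,\alpha}$ is non-constant for every section $P$ of infinite order.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Lemma \ref{nonzero}, there is a disc on which $w_\alpha$ and $w_Q$ have no zeros.
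Suppose that both functions are constant.
By \eqref{laplacian}, $w_P/w_\alpha$ and $w_Q/w_\alpha$ are purely imaginary, so $w_P=rw_Q$ for a smooth real function $r$.
Applying \eqref{vekua} to $w_P$ and $w_Q$, we get
$$\kappa r\overline{w}_Q=\frac{\partial r}{\partial\bar u}\,w_Q+r\kappa\overline{w}_Q.$$
Thus $r$ is holomorphic and real, hence constant.
This contradicts Lemma \ref{nonzero} (ii).

(ii) Choose a disc on which $u=\tau$ is a coordinate and $w_\alpha,w_P$ have no zeros.
Suppose that $G_{P,\alpha}$ is constant.
Then $w_\alpha=irw_P$ for a real function $r$, and replacing $\alpha$ by $-\alpha$ if necessary, we may assume $r>0$.
By \eqref{vekua},
$$\frac{\partial(w_\alpha w_P)}{\partial\bar u}=2\kappa\re(w_\alpha\overline{w}_P)=0.$$
Hence $e=\sqrt{r}\,w_P$, whose square is $-iw_\alpha w_P$, is holomorphic, and $w_P/e$ is real.
Define holomorphic vectors
$$\mathbf{x}=(1,\tau,p),\qquad\mathbf{l}=e^{-1}(\tau p'-p,\,-p',\,1).$$
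We have $\mathbf{l}\cdot\mathbf{x}=0$.
By \eqref{wP}, $\mathbf{l}\cdot\overline{\mathbf{x}}=(\tau-\bar\tau)w_P/e$ is purely imaginary.
Treating $\tau$ and $\bar\tau$ as independent variables, we obtain
\begin{equation}\label{polar}
\mathbf{l}(\tau)\cdot\overline{\mathbf{x}(\tau_1)}+\overline{\mathbf{l}(\tau_1)}\cdot\mathbf{x}(\tau)=0\qquad(\tau,\tau_1\in\Delta).
\end{equation}
By Manin's theorem of the kernel \cite{Manin}, the elliptic logarithm of a section of infinite order is not a $\C$-linear combination of the periods, that is, $p''\not\equiv0$.
So the entries of $\mathbf{x}$ are linearly independent over $\C$.
The same holds for $\mathbf{l}$, since $(e\mathbf{l})'=p''\cdot(\tau,-1,0)$.
Using \eqref{polar} for three values $\tau_1$ such that the $\mathbf{x}(\tau_1)$ form a basis, we get $\mathbf{l}=M\mathbf{x}$ for a constant matrix $M$, which must be invertible.
An invertible $3\times3$ matrix is not skew-symmetric, so $M\mathbf{x}\cdot\mathbf{x}=0$ is a non-trivial equation.
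Thus the arc $(1:\tau:p)$ lies on a conic, which is smooth since the arc is not contained in a line.

Analytic continuation along a loop in $U$ replaces $(1:\tau:p)$ by
$$(c\tau+d:a\tau+b:p+n_1+n_2\tau),$$
where $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is the monodromy and $n_1,n_2\in\Z$.
These projective transformations preserve the conic and fix $(0:0:1)$.
The stabilizer in $\mathrm{PGL}_3(\C)$ of a smooth conic and a point is isomorphic to the stabilizer in $\mathrm{PGL}_2(\C)$ of a set of one or two points of $\P^1$, so it is solvable.
Hence the monodromy group is solvable.
This is impossible, because it has finite index in $\mathrm{SL}_2(\Z)$ when $j$ is non-constant.
\end{proof}

\section{A Galois action on cycles}\label{galois}
Let $P$ be a section of infinite order, and let $k\subset\C$ be a finitely generated field over which $X\to\P^1$, $O$, $P$ and $\theta_P$ are defined.
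The group $\Aut(\C/k)$ acts linearly on $I(X)$ by conjugating the curves and the functions in \eqref{formalsum}.
The points of $\Sigma_P$ are algebraic over $k$, and $\Aut(\C/k)$ permutes them, preserving their orders.
By Definition \ref{cycledef}, we have
\begin{equation}\label{equivariance}
\sigma(\xi_{P,b})=\xi_{P,\sigma(b)}\qquad(\sigma\in\Aut(\C/k),\ b\in\Sigma_P).
\end{equation}
We will use the following special case of the theorem of DeMarco and Mavraki.

\begin{thm}[{\cite[Corollary 1.2 and Remark 1.3]{DM}}]\label{DMthm}
Let $K\subset\C$ be a number field, and let $P_0$ be a $K(u)$-rational point of non-zero canonical height on an elliptic curve over $K(u)$.
For any sequence of distinct points $b_l\in\Sigma_{P_0}$, the uniform probability measures on the orbits $\mathrm{Gal}(\overline{K}/K)\cdot b_l\subset\P^1(\C)$ converge weakly to a measure which, outside a finite set, is a positive multiple of $P_0^*\omega$.
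\end{thm}

In \cite{DM}, the limit is described as the Laplacian of the archimedean N\'eron local height of $P_0$.
This local height is $-P_0^*\gamma$ plus a harmonic function, with $\gamma$ as in \eqref{theta} (see \cite[Chapter VI, \S3]{Silverman}), which gives the description above.
We now pass from number fields to finitely generated fields.

\begin{prop}\label{density}
Let $\Omega\subset U$ be a non-empty open set in the classical topology.
Then all but finitely many $b\in\Sigma_P$ have a conjugate over $k$ in $\Omega$.
\end{prop}
\begin{proof}
It suffices to treat all $b$ of sufficiently large order $n$.

First, we spread out the data.
Let $Y$ be a smooth integral variety over $\Q$ with function field $k$, and let $y\in Y(\C)$ be the point given by $k\subset\C$.
The smooth locus of $X\to\P^1$ is a group scheme defined over $k$.
After shrinking $Y$, it extends to a smooth separated commutative group scheme $\mathcal{G}$ over $Y\times\P^1$, the section $P$ extends to a section $\mathcal{P}$ of $\mathcal{G}$, and $U$ extends to an open set $\mathcal{U}\subset Y\times\P^1$ over which $\mathcal{G}$ is a family of elliptic curves.

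By Corollary \ref{infinite}, there is $b_1\in\Omega$ with $w_P(b_1)\neq0$.
By the inverse function theorem, $(y,b_1)$ has a neighborhood $\mathcal{V}\subset\mathcal{U}(\C)$ on which the projection to $Y$ and the Betti coordinates of $\mathcal{P}$ give a diffeomorphism
$$\mathcal{V}\simeq Y'\times B.$$
Here $Y'\subset Y(\C)$ is a connected open neighborhood of $y$, and $B\subset\R^2$ is open.
We may assume that the fiber $\mathcal{V}_y$ is contained in $\Omega$.
For $r=(r_1,r_2)\in B$, let $L_r\subset\mathcal{V}$ correspond to $Y'\times\{r\}$.
It is the zero set of the holomorphic function $p-r_1-r_2\tau$, whose $u$-derivative on $L_r$ is $w_{\mathcal{P}}\neq0$.
Thus $L_r$ is a connected smooth complex hypersurface.

Next, choose an algebraic point $y_0\in Y'$, defined over a number field $K\subset\C$, and let $P_0$ be the restriction of $\mathcal{P}$ to $\{y_0\}\times\P^1$.
Its Betti coordinates are a diffeomorphism on $\mathcal{V}_{y_0}$.
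A point of canonical height zero is torsion, or is a constant point of a constant curve \cite[Chapter III]{Silverman}, and in either case its Betti coordinates are locally constant.
So Theorem \ref{DMthm} applies to $P_0$, and the limit measure gives positive mass to $\mathcal{V}_{y_0}$.
Hence the following holds for $n\gg0$.
\begin{equation}\label{special}
\text{Every point of $\Sigma_{P_0}$ of order $n$ has a conjugate over $K$ in $\mathcal{V}_{y_0}$.}
\end{equation}

Now let $b\in\Sigma_P$ have order $n$, and let $Z\subset Y\times\P^1$ be the closure of the corresponding closed point of $\P^1_k$.
Then $Z$ is a prime divisor which surjects onto $Y$, and $Z_y$ is the set of conjugates of $b$ over $k$.
We have $n\mathcal{P}=0$ on $Z$.
Since the kernel of $n$ on $\mathcal{G}$ is separated and unramified, the locus where $m\mathcal{P}=0$ is open and closed in $Z$ for every $m$.
Therefore $\mathcal{P}$ has exact order $n$ at every point of $Z$.
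The complement of $\mathcal{U}_{y_0}$ in $\P^1$ is a fixed finite set, so it does not meet $Z_{y_0}$ if $n\gg0$.
Then $Z_{y_0}$ is a non-empty $\mathrm{Gal}(\overline{K}/K)$-stable set of points of $\Sigma_{P_0}$ of order $n$.
By \eqref{special}, $Z(\C)$ meets $\mathcal{V}$.

The analytic set $Z(\C)\cap\mathcal{V}$ has pure codimension one, and it is contained in the disjoint union of the $L_r$ with $r\in B\cap\frac1n\Z^2$.
Hence it contains one of these $L_r$.
Since $L_r$ meets $\mathcal{V}_y\subset\Omega$, so does $Z_y$.
\end{proof}

\section{Proof of the main theorem}\label{main}
We first combine the results of the last two sections.

\begin{thm}\label{finiteness}
Let $X\to\P^1$ be an elliptic surface and $P$ be a section of infinite order.
Suppose that $G_{P,\alpha}$ is non-constant for some transcendental form $\alpha$.
Then for each finite dimensional subspace $W\subset I(X)$, only finitely many $b\in\Sigma_P$ satisfy $\xi_{P,b}\in W$.
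In particular, $\dim I(X)=\infty$.
\end{thm}
\begin{proof}
Take $k$ as in Section \ref{galois}, and so large that a finite set of cycles spanning $W$ is defined over $k$.
Then $\Aut(\C/k)$ acts trivially on $W$.
If $\xi_{P,b}\in W$, then by \eqref{equivariance} and Proposition \ref{interpolation},
$$G_{P,\alpha}(\sigma(b))=\langle\sigma(\xi_{P,b}),\alpha\rangle=\langle\xi_{P,b},\alpha\rangle=G_{P,\alpha}(b)$$
for all $\sigma\in\Aut(\C/k)$.
Since $G_{P,\alpha}$ is continuous and non-constant, there are non-empty open sets $\Omega_1,\Omega_2\subset U$ whose images under $G_{P,\alpha}$ are disjoint.
The point $b$ cannot have conjugates in both of them.
By Proposition \ref{density}, this leaves finitely many $b$.
The last assertion follows from Corollary \ref{infinite}.
\end{proof}

The case left open by Proposition \ref{picard} needs a different argument.
The next proof adapts the method of \cite{Mildenhall}, \cite{Spiess} and \cite{Saito}.

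\begin{prop}\label{CM}
If $N=2$ and $\rk\Hom(E_1,E_2)=2$, then $\dim I(S_t)=\infty$.
\end{prop}
\begin{proof}
The curves $E_1,E_2$ are isogenous and have complex multiplication by an imaginary quadratic field $F$.
In particular, $J=E_1\times E_2$ is defined over $\overline{\Q}$ and has good reduction at every finite place $\p$ of $\overline{\Q}$.
The surface $S_t$ is birational to the Kummer surface of $J$, and the quotient map $q$ from the blow-up of $J$ satisfies $q^*q_*=1+[-1]^*$.
Moreover, $I(J_{\overline{\Q}})\to I(J_\C)$ is injective, since a relation over $\C$ can be spread out and restricted to a $\overline{\Q}$-point (see \cite[1.3]{Saito}).
By Lemma \ref{birational}, it suffices to show that the $[-1]$-invariant part $I^+$ of $I(J_{\overline{\Q}})$ is infinite dimensional.

Taking the divisor of a cycle \eqref{formalsum} on a smooth model, we get the boundary map of the localization sequence, which induces
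$$\partial_\p\colon I(J_{\overline{\Q}})\to\NS(J_\p)_\Q/\NS(J)_\Q=\Hom(E_{1,\p},E_{2,\p})_\Q/\Hom(E_1,E_2)_\Q.$$
Here the subscript $\p$ denotes the reduction.
A given cycle is killed by $\partial_\p$ for all $\p$ not lying over a certain finite set of prime numbers.
So it suffices to show that $\partial_\p(I^+)\neq0$ whenever $\p$ lies over an odd prime $p$ which is inert in $F$.
The map $\partial_\p$ commutes with push-forward by isogenies, and these induce isomorphisms of the targets.
Hence, for each $\p$, we may replace $J$ by an isogenous surface.

The curves $\C/(\Z+n\mathcal{O}_F)$ with $n\ge1$ prime to $p$ are isogenous to $E_1$ and pairwise non-isomorphic.
By Deuring's theorem \cite[Chapter 13]{Lang}, their reductions at $\p$ are supersingular, so two of them, $E'$ and $E''$, have isomorphic reductions.
We can write them as
$$E'\colon y_1^2=x_1(x_1-1)(x_1-\lambda),\qquad E''\colon y_2^2=x_2(x_2-1)(x_2-\mu),$$
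where $\lambda$ and $\lambda-1$ are $\p$-units, $\lambda\neq\mu$, and $\lambda\equiv\mu\pmod\p$.
Let $\iota\colon E'_\p\to E''_\p$ be the isomorphism given by these coordinates.

We claim that $\iota\notin\Hom(E',E'')_\Q$.
Otherwise, let $m\ge1$ be minimal such that $m\iota$ is the reduction of a homomorphism $\nu\colon E'\to E''$.
If a prime $\ell\neq p$ divides $m$, then $\nu$ kills $E'[\ell]$, so $\nu$ is divisible by $\ell$.
Suppose that $p$ divides $m$.
Both lattices have the localization $\mathcal{O}_F\otimes\Z_{(p)}$ at $p$, which is a discrete valuation ring with uniformizer $p$.
Since $p$ divides $\deg\nu=m^2$, the element $\nu\in F$ is a non-unit of this ring, so $\nu$ is divisible by $p$.
By minimality, we have $m=1$.
Then $\nu$ is an isomorphism, a contradiction.

Let $Z\subset E'\times E''$ be the irreducible curve $x_1=x_2\,(=x)$, and put
$$h=\frac{y_2-y_1}{y_2+y_1}.$$
On $Z$ we have $(y_2/y_1)^2=(x-\mu)/(x-\lambda)$, which equals $1$ only at $x=\infty$.
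So all zeros and poles of $h$ on the normalization of $Z$ lie over the origin, and $(Z,h)$ is a higher Chow cycle.
It is invariant under $[-1]$.
The closure of $Z$ in the smooth model has special fiber $\Gamma_\iota\cup\Gamma_{-\iota}$, the union of the graphs of $\pm\iota$, and it is smooth at their generic points.
The identity
$$(y_2-y_1)(y_2+y_1)=(\lambda-\mu)x(x-1)$$
shows that the divisor of $h$ on this closure is $\mathrm{ord}_\p(\lambda-\mu)\cdot(\Gamma_\iota-\Gamma_{-\iota})$.
Hence $\partial_\p(Z,h)$ is a non-zero multiple of the class of $\iota$, which is non-zero by the claim.
\end{proof}

\begin{thm}\label{mainthm}
Let $N\ge2$, $\gcd(N,A)=1$ and $t\in T$.
\begin{enumerate}
\item If $N=3$, then $\ch^2(S_t,1)_\ind=0$. Otherwise, $\rk\ch^2(S_t,1)_\ind=\infty$.
\item If $N\notin\{2,3,4,6\}$, there is a basic section $P$ of infinite order such that, for every infinite subset $\Sigma\subset\Sigma_P$, the cycles $\xi_{P,b}$ $(b\in\Sigma)$ span an infinite dimensional subspace of $I(X_t)=I(S_t)$.
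\end{enumerate}
\end{thm}
\begin{proof}
The case $N=3$ follows from Proposition \ref{fibration} (ii) and Lemma \ref{birational}.

Suppose that $\rho(X_t)<h^{1,1}(X_t)$, and take a transcendental form $\alpha$.
By Proposition \ref{fibration} (i) and Theorem \ref{nonconstant} (i), $G_{P,\alpha}$ is non-constant for some basic section $P$ of infinite order.
Thus Theorem \ref{finiteness} applies to $P$.
By Proposition \ref{picard}, this proves (i) and (ii) for $N\notin\{2,3,4,6\}$, and it proves (i) for $N=2$ when $\rk\Hom(E_1,E_2)\le1$.
The remaining case for $N=2$ is Proposition \ref{CM}.

Finally, for $N=4,6$, the map $v\mapsto v^{N/2}$ is a dominant map from the surface \eqref{cubic} to the corresponding surface for $N=2$.
We conclude by Lemma \ref{birational}.
\end{proof}

\begin{thm}\label{general}
Let $X\to\P^1$ be an elliptic surface with $\rk\MW(X)\ge1$ and $\rho(X)<h^{1,1}(X)$.
Then $\rk\ch^2(X,1)_\ind=\infty$.
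\end{thm}
\begin{proof}
By Theorems \ref{nonconstant} and \ref{finiteness}, we may assume that $\rk\MW(X)=1$ and that $j$ is constant.
If $j=0$ or $1728$, then $\MW(X)$ is a module over $\Z[\mu_3]$ or $\Z[i]$ and has even rank.
So $j\neq0,1728$, and the generic fiber is a quadratic twist
$$D(u)y^2=f(x),\qquad f(x)=x(1-x)(1-\lambda x).$$
Here $D\in\C(u)$ is not a square, since $X$ has a singular fiber.
A section $(x_0(u),y_0(u))$ of infinite order satisfies $y_0\neq0$ and $Dy_0^2=f(x_0)$, so $x_0$ is non-constant.
We have $f(x)=(y/y_0)^2f(x_0)$ on $X$.
Hence
$$(u,x,y)\mapsto\bigl(x_0(u),\,x,\,y/y_0(u)\bigr)$$
is a dominant rational map from $X$ to the surface \eqref{cubic} with $N=2$ and $t=(\lambda,\lambda)$.
The result follows from Theorem \ref{mainthm} and Lemma \ref{birational}.
\end{proof}

\end{document}
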